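\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Diff}{Diff}

\begin{document}

\title[Monotonicity and continuity of topological entropy]
{Monotonicity and continuity of topological entropy \\ near time-one maps of hyperbolic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Saghin and Yang that topological entropy is continuous on a $C^1$ neighborhood of the time-one map of an Anosov flow. It rests on an elementary fact: if two homeomorphisms push points forward along the orbits of the same flow, and one of them pushes every point at least as far as the other, then it has at least as much entropy. Upper and lower semicontinuity both follow from this.
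\end{abstract}

\maketitle

\section{Introduction}

This note is about the way topological entropy changes when the time-one map of an Anosov flow is perturbed. Its purpose is to give a simple proof of the following theorem of Saghin and Yang \cite{SY}, in which the flow need not be transitive.

\begin{main}\label{t.A}
Let $\phi$ be a $C^1$ Anosov flow on a compact Riemannian manifold $M$. Then $\phi_1$ has a neighborhood $\cU$ in $\Diff^1(M)$ on which the topological entropy is a continuous function.
\end{main}

The two halves of such a statement usually have different sources. Upper semicontinuity holds in the $C^\infty$ topology, by Yomdin \cite{Yomdin}, and in the $C^1$ topology away from homoclinic tangencies, by Liao, Viana and Yang \cite{LVY}. Lower semicontinuity is most often obtained from horseshoes, as in Katok's work on surface diffeomorphisms \cite{Katok}, but $\phi_1$ has no hyperbolic periodic point. Nor is the entropy locally constant, since $h(\phi_t)=|t|h(\phi_1)$.

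The map $\phi_1$ is \emph{partially hyperbolic}: its derivative preserves a continuous splitting $TM=E^s\oplus E^c\oplus E^u$ such that, for a suitable metric, $E^s$ is contracted, $E^u$ is expanded, and at each point the rates on $E^c$ lie strictly between those on $E^s$ and $E^u$. It is conjectured in \cite{SY} that entropy is continuous among all partially hyperbolic diffeomorphisms with $\dim E^c=1$. We do not settle that conjecture.

Continuity at the single point $\phi_1$ was proved by Hua \cite{Hua} for transitive flows, and by Hu and Zhu \cite[Theorem D]{HZ} in general. To cover a whole neighborhood, Saghin and Yang take upper semicontinuity from \cite{LVY}, and obtain lower semicontinuity by showing that all unstable disks centered on a suitable basic piece grow at a uniform rate. This requires the spectral decomposition, global holonomies and product structure in center-unstable leaves, a density property of unstable leaves, and a reduction of the entropy to unstable disks. Wu \cite{Wu} extended that method to some systems with higher-dimensional center.

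Our proof uses none of these tools. Apart from the basic properties of entropy, it quotes only the stability theorem of Hirsch, Pugh and Shub \cite{HPS}, which is also the starting point of \cite{SY}. By that theorem, a map $f$ near $\phi_1$ has the form $\psi_\tau(x)=\psi_{\tau(x)}(x)$ for a continuous flow $\psi$, and the maps near $f$ are conjugate to maps $\psi_\sigma$ with $\sigma$ uniformly close to $\tau$. The main step is the implication
\[
0<\sigma\le\tau\quad\Longrightarrow\quad h(\psi_\sigma)\le h(\psi_\tau),
\]
which holds for any continuous flow, provided both maps are homeomorphisms. If $\sigma$ is close to $\tau$, then $n$ steps of $\psi_\sigma$ go at least as far as $n-1$ steps of $\psi_\tau$ and no farther than $n+1$ steps. Hence
\[
(n-1)\,h(\psi_\tau)\le n\,h(\psi_\sigma)\le (n+1)\,h(\psi_\tau),
\]
and this is the theorem.

The closest earlier argument is that of Hu and Zhu, who also write a perturbation as a variable-time map of a flow. They compare its entropy with that of the flow itself, which gives continuity only at $\phi_1$. What we add is the comparison between two variable times. Its proof combines the usual reason why interval homeomorphisms have zero entropy (applied to center segments in \cite{SY} as well) with a coding by blocks modeled on Bowen's estimate for the entropy of an extension \cite[Theorem 17]{Bowen}. The passage from monotonicity to continuity imitates the classical argument for the rotation number.

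Section 2 fixes the notation and puts the perturbations in the form $\psi_\tau$. Section 3 proves the monotonicity and Theorem \ref{t.A}. The Appendix records a larger class of diffeomorphisms covered by the same proof.

\section{Definitions and preliminary results}

\subsection{Time-one maps of Anosov flows and perturbations}

A $C^1$ flow $\phi$ without fixed points is \emph{Anosov} if it preserves a splitting $TM=E^s\oplus E^c\oplus E^u$, where $E^c$ is the flow direction and $D\phi_t|E^s$ and $D\phi_{-t}|E^u$ contract uniformly and exponentially as $t\to+\infty$.

Foliations are assumed to be continuous, with $C^1$ leaves tangent to a continuous bundle. We write $\cF_\epsilon(x)$ for the ball of radius $\epsilon$ about $x$ inside its leaf. A diffeomorphism $f$ is \emph{normally hyperbolic} at $\cF$ if it permutes the leaves and is partially hyperbolic with $E^c=T\cF$. It is \emph{plaque expansive} at $\cF$ if any two bi-infinite pseudo-orbits, whose jumps are small and take place inside plaques, and which stay close to each other, lie in the same plaques. These two notions enter only through the following classical theorem.

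\begin{Thm}[{Hirsch--Pugh--Shub \cite[Theorems 6.8, 7.1, 7.2]{HPS}}]\label{t.HPS}
Let $f\in\Diff^1(M)$ be normally hyperbolic at $\cF$.
\begin{enumerate}
\item If $\cF$ is a $C^1$ foliation, then $f$ is plaque expansive at $\cF$.
\item Suppose that $f$ is plaque expansive at $\cF$, and let $\epsilon>0$. Then every $g$ sufficiently $C^1$ close to $f$ is normally hyperbolic and plaque expansive at a foliation $\cF^g$, and there is a homeomorphism $H$ of $M$, taking the leaves of $\cF$ to those of $\cF^g$, such that
\[
H^{-1}gH(x)\in\cF_\epsilon(f(x))\quad\text{for all }x\in M.
\]
\end{enumerate}
\end{Thm}

Here $H$ is the canonical leaf conjugacy, and the displayed property comes with its construction. The $g$-orbit of $H(x)$ is shadowed by an $f$-pseudo-orbit $(x_n)$ with $x_0=x$ and with small jumps inside plaques, in such a way that $g^nH(x)=H(x_n)$. See \cite[Theorem 1 and Section 5]{PSW} for an exposition, and \cite{Mar} for a uniform version.

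\begin{Def}
Let $\psi$ be a continuous flow on $M$. A \emph{time function} for $\psi$ is a continuous function $\tau:M\to(0,\infty)$ such that the map
\[
\psi_\tau:x\mapsto\psi_{\tau(x)}(x)
\]
is a homeomorphism of $M$.

We let $\cU$ be the set of all $f\in\Diff^1(M)$ of the form $\psi_\tau$, where $\tau$ is a time function for a continuous flow $\psi$ without fixed points, whose orbits are the leaves of a foliation at which $f$ is normally hyperbolic and plaque expansive.
\end{Def}

The flow $\psi$ may depend on $f$. The map $\phi_1$ is normally hyperbolic at the orbit foliation of $\phi$, which is $C^1$. So $\phi_1\in\cU$, by Theorem \ref{t.HPS}(1). In what follows $\|\cdot\|$ is the uniform norm.

\begin{Prop}\label{p.form}
Let $f=\psi_\tau\in\cU$ and $\eta>0$. Every $g$ sufficiently $C^1$ close to $f$ belongs to $\cU$, and is topologically conjugate to $\psi_\sigma$ for some time function $\sigma$ with $\|\sigma-\tau\|\le\eta$. In particular, $\cU$ is an open neighborhood of $\phi_1$.
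\end{Prop}

\begin{proof}
Let $\cF$ be the orbit foliation of $\psi$. Since $M$ is compact and $\psi$ has no fixed points, its periods are bounded away from zero. Reduce $\eta$ so that $\eta<\min\tau$ and all periods exceed $2\eta$. By compactness there is $\epsilon>0$ such that $d(\psi_{\pm\eta}(y),y)>\epsilon$ for all $y$. The arc $\psi_{[-\eta,\eta]}(y)$ of the leaf through $y$ has $y$ in its interior and its endpoints outside $\cF_\epsilon(y)$, so it contains $\cF_\epsilon(y)$.

Apply Theorem \ref{t.HPS}(2) with this $\epsilon$. For each $x$ there is then a unique $s(x)\in[-\eta,\eta]$ with $H^{-1}gH(x)=\psi_{s(x)}(f(x))$. The function $s$ is bounded and has closed graph, so it is continuous. Thus $\sigma=\tau+s$ is a time function and $H^{-1}gH=\psi_\sigma$. Finally, $g=\psi'_{\sigma\circ H^{-1}}$ for the flow $\psi'_t=H\psi_tH^{-1}$, whose orbits are the leaves of $\cF^g$. Hence $g\in\cU$.
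\end{proof}

Hyperbolicity has now done its work. Let $\psi$ be any continuous flow on $M$, let $\tau$ be a time function, and put $F=\psi_\tau$. The action of $F$ on the flow line through $x$ is described by the map
\[
F_x:\R\to\R,\qquad F_x(t)=t+\tau(\psi_t(x)).
\]
Indeed, by induction,
\begin{equation}\label{e.lift}
F^i(\psi_t(x))=\psi_{F_x^i(t)}(x)\qquad(i\ge0).
\end{equation}
In particular, for $n\ge1$ we have $F^n=\psi_{\tau_n}$, where $\tau_n$ is the time function
\[
\tau_n(x)=F_x^n(0)=\sum_{i=0}^{n-1}\tau(F^i(x)).
\]

\begin{Lem}\label{l.increasing}
Each $F_x$ is strictly increasing.
\end{Lem}

\begin{proof}
Suppose that $F_x(s)=F_x(t)$. By \eqref{e.lift} and the injectivity of $F$, we have $\psi_s(x)=\psi_t(x)$. Then $\tau(\psi_s(x))=\tau(\psi_t(x))$, and so $s=t$. Thus $F_x$ is continuous and injective. Since $F_x(t)-t$ is bounded, $F_x$ is increasing.
\end{proof}

\subsection{Topological entropy}

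For a homeomorphism $F$ of $M$, let
\[
d_n^F(x,y)=\max_{0\le i<n}d(F^i(x),F^i(y)),
\]
and let $c(F,n,\epsilon)$ be the least number of sets of $d^F_n$-diameter at most $\epsilon$ needed to cover $M$. This number is submultiplicative in $n$, and the \emph{topological entropy} is
\[
h(F)=\sup_{\epsilon>0}h(F,\epsilon),\qquad\text{where}\quad h(F,\epsilon)=\lim_{n\to\infty}\frac1n\log c(F,n,\epsilon).
\]
We use three standard facts \cite[Sections 3.1 and 3.2]{KH}: entropy is invariant under topological conjugacy, it satisfies $h(F^n)=nh(F)$ for $n\ge1$, and it is finite for $C^1$ diffeomorphisms of $M$.

\section{Proof of Theorem \ref{t.A}}

Fix a continuous flow $\psi$ on $M$. We first show that a thin tube around a flow segment contains only polynomially many distinguishable orbits of length $N$.

\begin{Lem}\label{l.tube}
Let $G=\psi_\sigma$, where $\sigma$ is a time function, and let $T\ge\max\sigma$ and $\epsilon>0$. There is $C>0$ with the following property. For every $N\ge1$ there is $\delta>0$ such that, whenever $B\subset M$ has diameter at most $\delta$, the tube $\psi_{[0,T]}(B)$ is covered by at most $CN^2$ sets of $d_N^G$-diameter at most $3\epsilon$.
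\end{Lem}

\begin{proof}
Choose $r>0$ such that $d(\psi_t(z),z)\le\epsilon$ for all $z\in M$ and $|t|\le r$, and put $C=T/r+1$. Given $N$, use uniform continuity to choose $\delta$ such that
\begin{equation}\label{e.delta}
d(x,y)\le\delta,\ \ t\in[0,T]\quad\Longrightarrow\quad d_N^G(\psi_t(x),\psi_t(y))\le\epsilon.
\end{equation}

Pick $y\in B$ and consider the function
\[
S(t)=\sum_{i=0}^{N-1}G_y^i(t),\qquad t\in[0,T].
\]
Each term lies in $[0,NT]$, so $S$ takes values in $[0,N^2T]$. The level sets of the integer part $\lfloor S/r\rfloor$ therefore divide $[0,T]$ into at most $CN^2$ sets $J$. Let $s\le t$ belong to the same $J$. The numbers $G_y^i(t)-G_y^i(s)$, $0\le i<N$, are nonnegative by Lemma \ref{l.increasing}, and their sum is less than $r$. So each of them is less than $r$, and \eqref{e.lift} gives $d_N^G(\psi_s(y),\psi_t(y))\le\epsilon$. Together with \eqref{e.delta}, this shows that each set $\psi_J(B)$ has $d_N^G$-diameter at most $3\epsilon$. These sets cover the tube.
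\end{proof}

We come to the main lemma.

\begin{Lem}[Monotonicity]\label{l.main}
If $\sigma\le\tau$ are time functions for $\psi$, then $h(\psi_\sigma)\le h(\psi_\tau)$.
\end{Lem}

The idea is that the slower orbit of a point stays on the flow segment marked out by its faster orbit. Suppose that the faster orbit is known with high precision. To recover the slower one, it is enough to be told its position on that segment once every $N$ steps, and this costs only a polynomial in $N$ each time.

\begin{proof}
Put $F=\psi_\tau$, $G=\psi_\sigma$ and $T=\max\tau$. For $x\in M$, the sequence $F_x^k(0)$ increases from $0$ to $\infty$, with steps of size at most $T$. So for each $i\ge0$ there is a unique integer $k_i=k_i(x)\ge0$ such that
\[
F_x^{k_i}(0)\le G_x^i(0)<F_x^{k_i+1}(0),
\]
and by \eqref{e.lift},
\begin{equation}\label{e.intube}
G^i(x)\in\psi_{[0,T]}(F^{k_i}(x)).
\end{equation}
Since $G_x\le F_x$ and $F_x$ is strictly increasing,
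\[
G_x^i(0)<G_x^{i+1}(0)\le F_x(G_x^i(0))<F_x^{k_i+2}(0).
\]
Therefore
\begin{equation}\label{e.steps}
k_0=0\qquad\text{and}\qquad k_{i+1}-k_i\in\{0,1\}.
\end{equation}

Fix $\epsilon>0$ and $N\ge1$, and take $C$ and $\delta$ from Lemma \ref{l.tube}. Let $m\ge1$, and let $B$ be a set of $d_{mN}^F$-diameter at most $\delta$. For $0\le k<mN$ the set $F^k(B)$ has diameter at most $\delta$. Fix a cover $\cP_k$ of the tube $\psi_{[0,T]}(F^k(B))$ as in Lemma \ref{l.tube}.

To each $x\in B$ we attach a code with $m$ entries. For $0\le j<m$, the $j$th entry consists of
\begin{itemize}
\item the integer $k=k_{jN}(x)$, which is less than $mN$ by \eqref{e.steps};
\item a member of $\cP_k$ containing $G^{jN}(x)$, which exists by \eqref{e.intube}.
\end{itemize}
Once the earlier entries are known, \eqref{e.steps} leaves at most $N+1\le2N$ values for the integer, and then there are at most $CN^2$ choices for the member of $\cP_k$. So at most $(2CN^3)^m$ codes occur. If $x,x'\in B$ have the same code, then $d_N^G(G^{jN}(x),G^{jN}(x'))\le3\epsilon$ for all $j<m$, that is, $d_{mN}^G(x,x')\le3\epsilon$.

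Applying this to each member $B$ of a minimal cover of $M$, we get
\[
c(G,mN,3\epsilon)\le(2CN^3)^m\,c(F,mN,\delta).
\]
Take logarithms, divide by $mN$ and let $m\to\infty$. This gives
\[
h(G,3\epsilon)\le h(F)+\frac{\log(2CN^3)}{N}.
\]
As $C$ does not depend on $N$, letting $N\to\infty$ gives $h(G,3\epsilon)\le h(F)$. Since $\epsilon$ was arbitrary, $h(G)\le h(F)$.
\end{proof}

\begin{Cor}\label{c.cont}
Let $\tau$ be a time function and $n\ge2$. There is $\eta>0$ such that every time function $\sigma$ with $\|\sigma-\tau\|\le\eta$ satisfies
\[
(n-1)\,h(\psi_\tau)\le n\,h(\psi_\sigma)\le(n+1)\,h(\psi_\tau).
\]
\end{Cor}

\begin{proof}
As $\sigma\to\tau$ uniformly, each iterate $(\psi_\sigma)^i$ tends uniformly to $(\psi_\tau)^i$. Hence $\sigma_n=\sum_{i<n}\sigma\circ(\psi_\sigma)^i$ tends uniformly to $\tau_n$. Choose $\eta$ so that $\|\sigma-\tau\|\le\eta$ implies $\|\sigma_n-\tau_n\|\le\min\tau$. Then
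\[
\tau_{n-1}\le\sigma_n\le\tau_{n+1}.
\]
These are time functions for the maps $(\psi_\tau)^{n-1}$, $(\psi_\sigma)^n$ and $(\psi_\tau)^{n+1}$. Apply Lemma \ref{l.main} to both inequalities, and use the formula for the entropy of an iterate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.A}]
By Proposition \ref{p.form}, $\cU$ is a neighborhood of $\phi_1$. Let $f=\psi_\tau$ be any element of $\cU$, let $n\ge2$, and take $\eta$ from Corollary \ref{c.cont}. By Proposition \ref{p.form} again, every $g$ sufficiently $C^1$ close to $f$ is conjugate to some $\psi_\sigma$ with $\|\sigma-\tau\|\le\eta$. Therefore
\[
|h(g)-h(f)|\le\frac{h(f)}{n}.
\]
Since $h(f)$ is finite and $n$ is arbitrary, the entropy is continuous at $f$.
\end{proof}

\section{Appendix: other partially hyperbolic diffeomorphisms}

The proof gives continuity on all of $\cU$, and this set is not merely a small neighborhood of $\phi_1$. Assume that $M$ is connected, and let $\mathrm{PH}_1(M)$ be the space of $C^1$ partially hyperbolic diffeomorphisms with one-dimensional center. A map $f\in\mathrm{PH}_1(M)$ is a \emph{discretized Anosov flow} if $f(x)=\psi_{\tau(x)}(x)$ for all $x$, where $\tau:M\to\R$ is continuous and $\psi$ is a continuous flow whose velocity is a continuous nowhere vanishing vector field.

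Martinchich \cite{Mar} proved that in this situation $\tau$ has no zeros, the orbits of $\psi$ form an invariant foliation tangent to $E^c$, and $f$ is plaque expansive at this foliation. Reversing time if necessary, we see that $f\in\cU$. He also proved that discretized Anosov flows form an open and closed subset of $\mathrm{PH}_1(M)$. These results, which were not needed for Theorem \ref{t.A}, give the following case of the conjecture of Saghin and Yang. An extension of this kind is anticipated in the closing remarks of \cite{SY}.

\begin{Cor}
The topological entropy is continuous, in the $C^1$ topology, on the set of discretized Anosov flows. In particular, it is continuous on every connected component of $\mathrm{PH}_1(M)$ that contains the time-one map of an Anosov flow.
\end{Cor}

\end{document}
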